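# A short proof of the characterization of matrix orthogonal polynomials with orthogonal derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantero, Moral and Velázquez proved that three properties of a quasi-definite matrix functional are equivalent: a Pearson equation with coefficients of degrees at most 2 and 1, the orthogonality of the derivatives of its orthogonal polynomials, and a structure relation satisfying a non-singularity condition. We give a short, self-contained proof of the full theorem, including the fact that the functional of the derivatives again satisfies a Pearson equation. No hermiticity, positivity or commutativity is assumed. The proof also shows that the non-singularity condition in the structure relation is redundant.

## 1. The theorem and earlier work

All square matrices are complex of size $m\times m$, except for the block matrices built from them. A *matrix functional* $u$ is given by its moments $\mu_0,\mu_1,\ldots\in\mathbb C^{m\times m}$, and acts on matrix polynomials by $\langle\sum p_ix^i,u\rangle=\sum p_i\mu_i$. For $P=\sum p_ix^i$ and $F=\sum f_jx^j$, define $uF$ and $Du$ by

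$$
\langle P,uF\rangle=\sum_{i,j}p_i\,\mu_{i+j}\,f_j,\qquad \langle P,Du\rangle=-\langle P',u\rangle .
$$

The functional $u$ is *quasi-definite* if every block Hankel matrix $\Delta_n(u)=(\mu_{i+j})_{i,j=0}^n$ is invertible. It then has unique *monic orthogonal polynomials* $P_n$, with $\deg P_n=n$ and $\langle x^kP_n,u\rangle=0$ for $k<n$. They satisfy

$$
xP_n=P_{n+1}+\beta_nP_n+\gamma_nP_{n-1},\qquad P_{-1}=0, \tag{1}
$$

with $\gamma_n$ invertible for $n\ge1$. These standard facts are proved in Section 2.

**Theorem.** *Let $u$ be quasi-definite, with monic orthogonal polynomials $P_n$, and put $Q_n=P_{n+1}'/(n+1)$ for $n\ge0$. The following are equivalent.*

**(i)** *There are matrix polynomials $\Phi,\Psi$ with $\deg\Phi\le2$, $\deg\Psi\le1$ and $\det\Phi\not\equiv0$ such that $D(u\Phi)=u\Psi$.*

**(ii)** *The $Q_n$ are the monic orthogonal polynomials of a quasi-definite functional $\tilde u$.*

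**(iii)** *There are matrices $a_n,b_n$ such that*

$$
P_n=\frac1{n+1}P_{n+1}'+a_nP_n'+b_nP_{n-1}'\qquad(n\ge0), \tag{2}
$$

*and $\gamma_n-b_n$ is invertible for $n\ge1$.*

**(iv)** *There are matrices $a_n,b_n$ such that (2) holds.*

*Moreover, the functionals $\tilde u$ in (ii) are exactly the functionals $u\Phi$ with $\Phi$ as in (i), and each of them again has property (i).*

### Previous results

The scalar theorem is classical and goes back to Hahn [4] and Geronimus. Proofs in terms of functionals are due to Maroni [7] and to Marcellán, Branquinho and Petronilho [6]. Castillo and Petronilho [2] give a recent account with historical references.

For matrices, the theorem without (iv) is the main result of Cantero, Moral and Velázquez [1, Theorem 3.14]. Theirs is the only proof of the full statement that I know. Koelink, de los Ríos and Román [5] use shift operators to obtain the orthogonality of the derivatives for an explicit family, where both weights are known to be positive definite. Durán and Sánchez-Canales [3] treat the analogous question for differences.

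The general matrix case has two difficulties. One must show that $u\Phi$ is quasi-definite. One must also show that $u\Phi$ satisfies a Pearson equation, although the scalar formula $D(u\Phi^2)=u\Phi(\Psi+\Phi')$ depends on commutativity.

In [1] the two are handled together. Write $\varphi_j,\psi_j$ for the coefficients of $x^j$ in $\Phi,\Psi$. Three separate computations with moments show that $\psi_1+n\varphi_2$ is invertible for $n=0,1,2$. A block linear system is solved to obtain a Pearson equation for $u\Phi$. An induction along a chain of derived functionals, split by parity, then covers all $n$. This takes Lemmas 3.3, 3.5, 3.6, 3.7 and Theorem 3.8 of [1].

### What is new

Three observations replace that whole development.

1. The operator $f\mapsto\Phi f'+\Psi f$ maps the kernel of $\Delta_n(u\Phi)$ injectively into the kernel of $\Delta_{n+1}(u)$. So $u\Phi$ is quasi-definite, and the matrices $\psi_1+n\varphi_2$ need not be studied.
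2. To prove $\det\Phi\not\equiv0$, it suffices to know that $\psi_1$ is invertible. This gives (iv)⇒(i), which strengthens the theorem of [1] and avoids Favard's theorem.
3. Relation (2) keeps its form under differentiation. Since (iv) has no side condition to check, the Pearson equation for $\tilde u$ follows at once.

The other ingredients are known. Identity (3) below appears in [1, Section 2], and its reading (5) as an adjoint relation appears for the Gegenbauer weights in [5, Corollary 2.5]. The step (ii)⇒(iii) is the usual one, as in [1]. The step (iv)⇒(i) uses Maroni's dual basis method and sharpens a comparison of leading coefficients made in [1]. No result from these papers is assumed.

## 2. Standard facts

We also allow $F$ in $uF$ to be a column polynomial $f\in\mathbb C^m[x]$. Then $uf$ takes values in $\mathbb C^m$, and $D(uf)$ is defined as before. For every matrix functional $v$, the rules

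$$
(vF)f=v(Ff),\qquad D(vf)=(Dv)f+vf'
$$

are immediate on monomials. The operator $D$ is injective, because every polynomial is a derivative. Linear algebra over $\mathbb C(x)$ shows that $\det F\equiv0$ if and only if $Ff=0$ for some nonzero $f\in\mathbb C^m[x]$.

**(A) Hankel kernels.** Identify a column polynomial $f$ of degree at most $n$ with the column of its coefficients. By definition,

$$
f\in\ker\Delta_n(v)\iff\langle P,vf\rangle=0\ \text{ whenever }\deg P\le n .
$$

In particular, if $u$ is quasi-definite, then $uf=0$ implies $f=0$.

**(B) Orthogonal polynomials.** Let $u$ be quasi-definite. The conditions defining $P_n$ form a linear system with matrix $\Delta_{n-1}(u)$, so $P_n$ exists and is unique. Like any sequence of monic polynomials of degrees $0,1,2,\ldots$, the $P_n$ are a basis of the matrix polynomials, with matrix coefficients on the left.

The block matrix $(\langle x^kP_j,u\rangle)_{j,k=0}^n$ is a block unitriangular matrix times $\Delta_n(u)$, so it is invertible. It is also block triangular. Hence its diagonal blocks $E_j=\langle x^jP_j,u\rangle$ are invertible. Expanding $xP_n$ in the basis $(P_j)$ and pairing successively with $u,ux,\ldots,ux^{n-1}$ gives (1), with $\gamma_n=E_nE_{n-1}^{-1}$.

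**(C) Polynomial multiples.** *If $u$ is quasi-definite and a matrix functional $w$ satisfies $\langle P_n,w\rangle=0$ for all $n>d$, then $w=uF$ with $\deg F\le d$.*

Indeed, the equations $\langle P_n,uF\rangle=\langle P_n,w\rangle$ for $0\le n\le d$ form a linear system for the coefficients of $F$, whose matrix is the invertible block matrix in (B). For $n>d$ both sides vanish.

## 3. Proof of the theorem

Suppose that $D(u\Phi)=u\Psi$ with $\deg\Phi\le2$ and $\deg\Psi\le1$, with no assumption on $\det\Phi$. For a column polynomial $f$, put

$$
Tf=\Phi f'+\Psi f,\qquad\text{so that}\quad\deg Tf\le\deg f+1 .
$$

The product rule gives

$$
D(u\Phi f)=u\,(Tf). \tag{3}
$$

Both $D$ and $g\mapsto ug$ are injective, so

$$
Tf=0\iff\Phi f=0. \tag{4}
$$

**(i)⇒(ii).** Put $\tilde u=u\Phi$. Identity (3) says that, for all $P$ and $f$,

$$
\langle P',\tilde uf\rangle=-\langle P,u\,(Tf)\rangle. \tag{5}
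$$

Let $f\in\ker\Delta_n(\tilde u)$. The left side of (5) vanishes whenever $\deg P\le n+1$. Hence $Tf\in\ker\Delta_{n+1}(u)$, and so $Tf=0$. By (4), $\Phi f=0$, and therefore $f=0$. Thus $\tilde u$ is quasi-definite.

Now take $P=P_{n+1}$ and $\deg f<n$. Then $\deg Tf\le n$, so the right side of (5) vanishes. Thus $\langle x^kQ_n,\tilde u\rangle=0$ for $k<n$, which proves (ii).

**(ii)⇒(iii).** Let $\tilde\beta_n,\tilde\gamma_n$ be the recurrence coefficients of the $Q_n$. For $n\ge2$, the derivative of (1) and $n$ times the recurrence for $xQ_{n-1}$ read

$$
\begin{aligned}
P_n+xP_n'&=P_{n+1}'+\beta_nP_n'+\gamma_nP_{n-1}',\\
xP_n'&=\tfrac n{n+1}P_{n+1}'+\tilde\beta_{n-1}P_n'+\tfrac n{n-1}\tilde\gamma_{n-1}P_{n-1}' .
\end{aligned}
$$

Subtracting gives (2), with $\gamma_n-b_n=\frac n{n-1}\tilde\gamma_{n-1}$ invertible. For $n=0,1$, take $a_0=b_0=b_1=0$ and let $a_1$ be the constant $P_1-Q_1$. Then $\gamma_1-b_1=\gamma_1$ is invertible too.

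**(iii)⇒(iv)** is trivial.

**(iv)⇒(i).** Let $v$ be any matrix functional such that

$$
\langle I,v\rangle\ \text{is invertible},\qquad\langle Q_n,v\rangle=0\quad(n\ge1). \tag{6}
$$

One exists because the $Q_n$ are a basis and $Q_0=I$. By (2) and (6),

$$
\langle P_n,v\rangle=0\quad(n\ge3),\qquad\langle P_n,Dv\rangle=-\langle P_n',v\rangle=0\quad(n\ge2).
$$

By (C), $v=u\Phi$ and $Dv=u\Psi$ with $\deg\Phi\le2$ and $\deg\Psi\le1$. Also

$$
E_1\psi_1=\langle P_1,u\Psi\rangle=\langle P_1,Dv\rangle=-\langle I,v\rangle,
$$

so $\psi_1$ is invertible.

Suppose that $\det\Phi\equiv0$. Choose a nonzero column polynomial $f$ with $\Phi f=0$, and let $cx^k$ be its leading term. By (4), $Tf=0$. The coefficient of $x^{k+2}$ in $\Phi f$ and the coefficient of $x^{k+1}$ in $Tf$ give

$$
\varphi_2c=0,\qquad(k\varphi_2+\psi_1)c=0 .
$$

Hence $\psi_1c=0$ with $c\ne0$, a contradiction. This proves (i).

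**The final assertions.** The step (i)⇒(ii) showed that every $u\Phi$ with $\Phi$ as in (i) can serve as $\tilde u$. Conversely, every $\tilde u$ in (ii) satisfies (6). The preceding step with $v=\tilde u$ therefore gives $\tilde u=u\Phi$ with $\Phi$ as in (i).

Finally, write (2) at index $n+1$, differentiate, and divide by $n+1$. With $Q_{-1}=0$, this gives

$$
Q_n=\frac1{n+1}Q_{n+1}'+a_{n+1}Q_n'+\frac n{n+1}\,b_{n+1}Q_{n-1}'\qquad(n\ge0).
$$

So the quasi-definite functional $\tilde u$ has property (iv), and hence property (i). ∎

## 4. The finite version

The proof above bypasses the main technical result of [1], its Theorem 3.8. That result says that if $u$ satisfies the equation in (i) and $\Delta_0(u),\ldots,\Delta_N(u)$ are invertible, then $\Delta_n(u\Phi)$ and $\psi_1+n\varphi_2$ are invertible for $0\le n\le N-2$. The kernel argument recovers it, using only neighbouring Hankel matrices.

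**Proposition.** *Let $u$ be any matrix functional with $D(u\Phi)=u\Psi$, where $\deg\Phi\le2$, $\deg\Psi\le1$ and $\det\Phi\not\equiv0$. Fix $n\ge0$. If $\Delta_{n+1}(u)$ and $\Delta_{n+2}(u)$ are invertible, then so is $\Delta_n(u\Phi)$. If $\Delta_n(u)$ is invertible as well, then so is $\psi_1+n\varphi_2$.*

*Proof.* Identities (3) and (5) do not require quasi-definiteness. Let $f\in\ker\Delta_n(u\Phi)$. By (5), $Tf\in\ker\Delta_{n+1}(u)$, so $Tf=0$. By (3) and the injectivity of $D$, $u\Phi f=0$. Thus $\Phi f\in\ker\Delta_{n+2}(u)$, so $\Phi f=0$ and $f=0$.

If $\Delta_n(u)$ is invertible, then $P_{n+1}$ exists. Put $E_{n+1}=\langle x^{n+1}P_{n+1},u\rangle$, and let $R$ be the block row of coefficients of $P_{n+1}'$. The last block of $R$ is $(n+1)I$, so $R$ has rank $m$. Identity (5) with $P=P_{n+1}$ and $\deg f\le n$ gives

$$
R\,\Delta_n(u\Phi)=\bigl(0,\ \ldots,\ 0,\ -E_{n+1}(\psi_1+n\varphi_2)\bigr).
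$$

The left side has rank $m$, so $\psi_1+n\varphi_2$ is invertible. ∎

## References

Numbered statements in [1] and [5] refer to the arXiv versions.

[1] M. J. Cantero, L. Moral and L. Velázquez, *Matrix orthogonal polynomials whose derivatives are also orthogonal*, J. Approx. Theory 146 (2007), 174–211; arXiv:math/0603366.

[2] K. Castillo and J. Petronilho, *Classical orthogonal polynomials revisited*, arXiv:2110.00401.

[3] A. J. Durán and V. Sánchez-Canales, *Orthogonal matrix polynomials whose differences are also orthogonal*, J. Approx. Theory 179 (2014), 112–127.

[4] W. Hahn, *Über die Jacobischen Polynome und zwei verwandte Polynomklassen*, Math. Z. 39 (1935), 634–638.

[5] E. Koelink, A. M. de los Ríos and P. Román, *Matrix-valued Gegenbauer polynomials*, arXiv:1403.2938.

[6] F. Marcellán, A. Branquinho and J. Petronilho, *Classical orthogonal polynomials: a functional approach*, Acta Appl. Math. 34 (1994), 283–303.

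[7] P. Maroni, *Variations around classical orthogonal polynomials. Connected problems*, J. Comput. Appl. Math. 48 (1993), 133–155.
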